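# Full-Rank Multiple-Channel Scattering Resonance of One-Dimensional Spinor Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radio-frequency field can make every element of the coupling matrix of confined spinor bosons diverge at once. That resonance has rank one, so only one spin state of a pair becomes strongly interacting. We show that a single Feshbach channel can instead make all eigenvalues of the coupling matrix diverge together, with no Zeeman splitting. For two components we give an exact solution. With a spin-orbit coupling perpendicular to the quantization axis, the three channels share a resonance precisely when the recoil energy is one quarter of the transverse level spacing. This condition is independent of the background scattering lengths. For any number of components we determine, up to the boundary of the allowed set, all the resonance width matrices that one interacting channel can produce.

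## I. Introduction

One-dimensional (1D) spinor gases fermionize and form spin chains when all their collision channels are strongly repulsive [1–3]. A Feshbach resonance normally acts on one channel, and so does the confinement-induced resonance (CIR) derived from it [4]. Cui [5] proposed to overcome this with a radio-frequency (rf) field. In the resulting *multiple-channel scattering resonance* (MCSR), all elements of the 1D coupling matrix $u$ diverge together. The proposal has since been cited as a route to strong coupling in several channels [6].

Near a resonance, $u=W/\eta+O(1)$, where $\eta$ is the detuning of the inverse scattering length and $W$ is the width matrix. The number of nonzero elements of $W$ depends on the spin basis. The number of independent resonant channels is its rank. We call an MCSR *full-rank* if $W$ is invertible. As shown below, the resonance of Ref. [5] has rank one.

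Tononi and Massignan [7] recently solved the confined Rabi-coupled problem, in which the field is again uniform. CIRs with spin-orbit coupling (SOC) have been calculated for fermions [8], and dressing has been proposed for the independent control of scattering lengths [9]. Closest to our mechanism are two studies of bosons in free space. Gu and Yin [10] showed that SOC shifts their resonances. Gu, Xiong and Yin [11] found that with Raman SOC one Feshbach channel gives three resonances at three total momenta, although at different scattering lengths. We know of no earlier construction of a full-rank resonance from one Feshbach channel.

Our results are the following.

**(A)** For two exactly degenerate components, a suitable SOC gives a full-rank MCSR with widths in the ratio $1:2:1$, comparable to that of an ordinary CIR. A curve of SU(2)-symmetric couplings passes through it.

**(B)** For $d$ degenerate components, one interacting channel can produce any Hermitian $u^{-1}$. It can also produce any positive definite $W$ with eigenvalues below $2/[d(d+1)]$. This constant is optimal.

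**(C)** A full-rank MCSR fermionizes every spin state of the 1D gas. At a rank-one MCSR, a condensate can avoid the resonant interaction entirely.

Sections II and III give the model and its two-body solution. Section IV establishes (A) and (B), Sec. V treats (C), and Sec. VI concludes. The longer derivations are in the appendices.

## II. Model

Two bosons of mass $m$ move in a waveguide of transverse frequency $\omega_\perp$. We set $\hbar=1$ and measure lengths in $a_\perp=\sqrt{2/(m\omega_\perp)}$ and energies in $2\omega_\perp$, so that $m=4$. Along the tube each atom has the Hamiltonian

$$
h=R(z)\Big[\tfrac18(p-\hat k)^2+\hat\Delta\Big]R^\dagger(z). \tag{1}
$$

Here $\hat k$ and $\hat\Delta$ are commuting Hermitian spin matrices with eigenvalues $k_a$ and $\Delta_a\ge0$, and $R(z)$ is a smooth periodic unitary matrix. The $d$ levels with $\Delta_a=0$ form the spinor. The rf scheme of Ref. [5] is $R=1$, $\hat k=0$, $\hat\Delta=\Omega(1+\sigma_x)$.

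Our main example is

$$
h=\tfrac18(p-k\sigma_x)^2 . \tag{2}
$$

Replacing the rf field by SOC was suggested, without analysis, at the end of Ref. [5]. The gauge transformation $e^{ikz\sigma_x}$ makes Eq. (2) spin independent, so the two components stay degenerate in any spin-independent trap.

The interaction has zero range. Let $\mathbf r=\mathbf r_1-\mathbf r_2$ and $Z=(z_1+z_2)/2$. As $r\to0$, the spin-symmetric part of the wave function obeys

$$
\Psi_{\rm sym}=(1/r-A)F(Z)+o(1), \tag{3}
$$

while the spin-antisymmetric part stays bounded [12]. For two levels, $A=\mathrm{diag}(1/a_1,1/a_0,1/a_{-1})$ in the triplet basis $|M\rangle$ of total $S_z$. Only $a_1$, belonging to $|1\rangle=|\!\uparrow\uparrow\rangle$, is tunable. We write

$$
B=A+\zeta(\tfrac12),\qquad b_M=1/a_M+\zeta(\tfrac12),\qquad \zeta(\tfrac12)\simeq-1.4604 .
$$

Without spin flips, the 1D couplings are $1/b_M$ [4]. An ordinary CIR therefore has unit width.

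## III. Two-body formalism

At total momentum $P=-i\partial_Z$, the pair of levels $(a,b)$ has the threshold

$$
\Lambda_{ab}=\tfrac1{16}(P-k_a-k_b)^2+\Delta_a+\Delta_b .
$$

Confinement enters through the Hurwitz zeta function, in the combination

$$
D(\lambda)=\zeta(\tfrac12,\lambda)-\zeta(\tfrac12)
=\sum_{\nu\ge0}\Big[\frac1{\sqrt{\nu+\lambda}}-\frac1{\sqrt{\nu+1}}\Big]. \tag{4}
$$

On $\lambda>0$, this function decreases strictly from $+\infty$ to $-\infty$, and its only zero is $\lambda=1$. For an open channel we define $D(0)=0$.

Let $\mathcal R=R(Z)\otimes R(Z)$, and let $V$ send a spinor pair state $|ab\rangle$ to the function $\mathcal R\,e^{i(k_a+k_b)Z}|ab\rangle$. Inner products include an average over $Z$. Appendix A shows that threshold scattering is that of the 1D potential $u\,\delta(z_1-z_2)$, with

$$
u=V^\dagger\mathcal M^{-1}V,\qquad \mathcal M=B+\mathcal R\,D(\Lambda)\,\mathcal R^\dagger . \tag{5}
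$$

The matrix $u$ acts on the $n=d(d+1)/2$ symmetric pair states, in the gauge where the spinor moves freely.

## IV. Multiple-channel scattering resonance of full rank

We first identify the limitation of uniform fields. We then solve Eq. (2), treat general spin, and explain the mechanism.

### A. Results

For $R=1$ and $\hat k=0$, only $P=0$ enters and $\mathcal M$ is a finite matrix. Reference [5] keeps all spin states of the lowest transverse mode in the 1D model, which gives $u_{\rm rf}^{-1}=A+\zeta(\frac12,1+\Lambda)$.

**Proposition 1.** *In a uniform field, for any spin, every pole of $u$ or $u_{\rm rf}$ as a function of $b_1$ has rank one. Moreover, if*

$$
\mu=\min_{M\ne1}|a_M|^{-1}-\|\zeta(\tfrac12,1+\Lambda)\|>0,
$$

*then all but at most one of the eigenvalues of $u_{\rm rf}$ have modulus at most $1/\mu$.*

*Proof.* Shifting $b_1$ by $s$ changes $\mathcal M^{-1}$ by $-s|v\rangle\langle v|/(1+s\langle1|v\rangle)$, where $|v\rangle=\mathcal M^{-1}|1\rangle$. The same identity applies to $u_{\rm rf}$. For the bound, $\|u_{\rm rf}^{-1}\psi\|\ge\mu\|\psi\|$ whenever $\psi\perp|1\rangle$, and the min-max principle applies. ∎

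For the parameters of Ref. [5], $a_0=a_{-1}=a_\perp/4$ and $\Omega\le0.1\,\omega_\perp$, convexity gives $\|\zeta(\frac12,1+\Lambda)\|\le|\zeta(\frac12)|+0.1\,\zeta(\frac32)<1.723$. Two of the three eigenvalues thus stay below $0.44$ in modulus across the resonance.

Now take Eq. (2), and denote the eigenstates of $\sigma_x$ by $\pm$. The symmetric pair states $|{++}\rangle$, $|{+-}\rangle$ and $|{--}\rangle$ have threshold momenta $P=2k$, $0$ and $-2k$. Hence $u=\mathrm{diag}(g_{++},g_{+-},g_{--})$. Put $\ell=1/g$ for each channel, and

$$
D_1=D(k^2/4),\qquad D_2=D(k^2).
$$

**Theorem 1.** *For $k>0$ one has $\ell_{--}=\ell_{++}$ and*

$$
\frac{2}{\ell_{+-}+D_1}=\frac1{b_1+D_1}+\frac1{b_{-1}+D_1}, \tag{6}
$$

$$
\frac{2}{\ell_{++}+D_2}=\frac1{\ell_{+-}+D_2}+\frac1{b_0+D_2}. \tag{7}
$$

*Assume $b_0\ne0$ and $b_{-1}\ne-D_1,\,-D_1/2$.*

*(i) The three couplings have a common pole in $b_1$ if and only if $ka_\perp=1$. In that case $u=W/(b_1-b_*)+O(1)$, with*

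$$
b_*=-\frac{D_1b_{-1}}{2b_{-1}+D_1},\qquad
W=\Big(\frac{b_{-1}+D_1}{2b_{-1}+D_1}\Big)^2\mathrm{diag}(1,2,1). \tag{8}
$$

*(ii) On the curve*

$$
\frac1{b_1+D_1}=\frac2{D_1-D_2}-\frac1{b_{-1}+D_1}, \tag{9}
$$

*the coupling matrix is SU(2) symmetric: $u^{-1}=-D(k^2)\,\mathbb 1$.*

*Proof.* Consider $\mathrm{diag}(s,t)+D|e\rangle\langle e|$, where $e$ is either of the vectors $(1,\pm1)/\sqrt2$. Eliminating $e$ leaves, on the other vector, the Schur complement

$$
f_D(s,t)=\frac{s+t}2-\frac{(s-t)^2/4}{(s+t)/2+D}=\frac{2st+D(s+t)}{s+t+2D}.
$$

Equivalently, $2/(f_D+D)=1/(s+D)+1/(t+D)$.

Let $e_\pm=(|1\rangle\pm|{-1}\rangle)/\sqrt2$. Then $|{+-}\rangle=e_-$ and $|{\pm\pm}\rangle=(e_+\pm|0\rangle)/\sqrt2$. At $P=0$,

$$
\mathcal M=B+D_1\big(|e_+\rangle\langle e_+|+|0\rangle\langle0|\big).
$$

The state $|0\rangle$ decouples. Eliminating $e_+$ gives $\ell_{+-}=f_{D_1}(b_1,b_{-1})$, which is Eq. (6).

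At $P=\pm2k$,

$$
\mathcal M=B+D_1|e_-\rangle\langle e_-|+D_2|{\mp\mp}\rangle\langle{\mp\mp}| .
$$

Eliminating $e_-$ leaves $\mathrm{diag}(\ell_{+-},b_0)+D_2|{\mp\mp}\rangle\langle{\mp\mp}|$ on the span of $e_+$ and $|0\rangle$. A second elimination gives $\ell_{\pm\pm}=f_{D_2}(\ell_{+-},b_0)$, which is Eq. (7).

Under the stated assumptions,

$$
\ell_{+-}=\frac{(2b_{-1}+D_1)(b_1-b_*)}{b_1+b_{-1}+2D_1}
$$

has a single zero. Its slope there is $(2b_{-1}+D_1)^2/[2(b_{-1}+D_1)^2]$. At that zero $\ell_{++}=D_2b_0/(b_0+2D_2)$, which vanishes exactly when $D_2=0$, that is, when $k=1$. Equation (7) then reads $2g_{++}=g_{+-}+1/b_0$, and Eq. (8) follows.

Finally, Eq. (9) says that $\ell_{+-}=-D_2$, and $f_{D_2}(-D_2,b_0)=-D_2$. ∎

In laboratory units the condition is

$$
\boxed{\;\frac{\hbar^2k^2}{2m}=\frac{\hbar\omega_\perp}{4}\;} \tag{10}
$$

and $D_1=D(\frac14)\simeq1.700$. Equation (8) then gives:

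| Background | Resonant $a_\perp/a_1$ | Eigenvalues of $W$ |
|---|---|---|
| $a_0=a_{-1}=0$ | $0.610$ | $1/4,\ 1/2,\ 1/4$ |
| $a_0=a_{-1}=a_\perp/4$, as in Ref. [5] | $0.823$ | $0.39,\ 0.78,\ 0.39$ |

Whenever $b_{-1}>0$, each width is at least a quarter of the CIR width. For $^{87}$Rb with $k=2\pi/(790\ \mathrm{nm})$, Eq. (10) requires $\omega_\perp\simeq2\pi\times15$ kHz.

In the usual two-level Raman scheme the SOC axis is the quantization axis, whereas Eq. (2) needs a perpendicular one. Appendix C obtains it from three Raman-coupled levels. It also proves, for zero background scattering, that an exact full-rank resonance persists at large but finite Raman coupling.

We turn to general $d$, with only $|\!\uparrow\uparrow\rangle$ interacting. Let $\mathcal C$ be the convex hull of the projectors $|\xi\xi\rangle\langle\xi\xi|$ for unit vectors $\xi\in\mathbb C^d$. These are the separable states of two bosons.

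**Theorem 2.** *(i) For every field of the form (1), the width matrix of any resonance satisfies $0\le W\le G$ for some $G\in\mathcal C$.*

*(ii) Conversely, let $0<W<G$ with $G\in\mathcal C$, and let $L$ be any Hermitian $n\times n$ matrix. There are a value $b_*$ and a field (1), with $d$ degenerate levels and $n+1$ gapped ones, such that*

$$
u^{-1}=L+(b_1-b_*)W^{-1}+O\big((b_1-b_*)^2\big). \tag{11}
$$

The proof is in Appendix B. Choosing $L=0$ gives a full-rank MCSR with width matrix $W$, crossed by tuning $a_1$ alone.

The average of $|\xi\xi\rangle\langle\xi\xi|$ over the unit sphere is $\mathbb 1/n$, by Schur's lemma. Hence every $W$ with $0<W<\mathbb 1/n$ occurs. This includes SU($d$)-symmetric resonances, and resonances whose magnetization-changing elements are comparable to the diagonal ones. Part (i) gives $\mathrm{tr}\,W\le1$, so the constant $1/n$ cannot be increased. The first row of the table saturates this trace bound.

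### B. Physical mechanism

A CIR occurs when a closed-channel molecule reaches threshold [4]. One molecular state couples to one superposition of open channels, however strongly a uniform field mixes its spin. This is the content of Proposition 1.

With SOC, the three pair states meet the molecule at three different momenta, as in Ref. [11]. They therefore couple to three orthogonal molecular states. For zero background scattering, Eqs. (6) and (7) become

$$
g_{+-}=\frac{1/2}{b_1+D_1/2},\qquad g_{\pm\pm}=\frac{1/4}{b_1+D_1/2+D_2/4}. \tag{12}
$$

A virtual flip of one spin shifts all three resonances equally. A flip of both spins affects only $++$ and $--$, and costs the energy $k^2$.

Under condition (10), this cost equals the spacing $2\hbar\omega_\perp$ of the coupled transverse modes. The modes $\nu=0,1,\dots$ of the doubly flipped pair then line up with the closed modes $\nu=1,2,\dots$ of the incoming pair. The extra shift cancels term by term in Eq. (4). Confinement is essential here: in free space $D(\lambda)$ is replaced by $-2\sqrt\lambda$, which has no positive zero.

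## V. Many-body effects

As in Ref. [5], we insert the threshold coupling into a trapped $N$-body Hamiltonian,

$$
H=\sum_i\Big(\frac{p_i^2}8+2\omega_T^2z_i^2\Big)+\sum_{i<j}\Big(u_{\rm bg}+\frac W\eta\Big)_{ij}\delta(z_i-z_j), \tag{13}
$$

where $\eta=b_1-b_*$ and $u_{\rm bg}$ is constant. This is the usual low-density description, which we do not derive from the 3D many-body problem. The statements below concern Eq. (13).

Suppose first that $W=|v\rangle\langle v|$. The complex quadratic form $\langle v|\xi\xi\rangle$ vanishes on some unit spinor $\xi$. Put every atom in this spinor and in the trap ground state $\phi$. The variational principle gives

$$
E_0\le \tfrac12N\omega_T+\tbinom N2\|u_{\rm bg}\|\int|\phi|^4dz
$$

for all $\eta$. An rf term $\Omega\sigma_x$ adds at most $N\Omega$. For weak background and rf terms, the energy therefore stays far below the fermionic value $N^2\omega_T/2$.

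Suppose instead that $W>0$. The quadratic forms of $H$ increase as $\eta\to0^+$. The limiting form is finite only if $W_{ij}\psi=0$ at $z_i=z_j$. Bose symmetry makes $\psi$ spin symmetric there, so $\psi$ itself must vanish. The limit is the Dirichlet problem on $z_1<\dots<z_N$, with unrestricted spin. By monotone convergence of forms and compactness of the resolvent, the levels converge to those of spinless fermions, each repeated $d^N$ times. This is the spinor Tonks-Girardeau gas of Ref. [1].

The known first-order splitting of its ground manifold is $-\sum_iC_i(u^{-1})_{i,i+1}$ [2,3]. Here $C_i>0$ depends only on the trap and on $N$, and $u^{-1}$ is zero on antisymmetric spin states. For Eq. (2) this becomes, up to a constant,

$$
-\sum_iC_i\big[(2\ell_{++}-\ell_{+-})s_i^xs_{i+1}^x+\ell_{+-}(s_i^ys_{i+1}^y+s_i^zs_{i+1}^z)\big].
$$

Every sufficiently small pair $(\ell_{++},\ell_{+-})$ is accessible. Indeed, Eq. (7) gives

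$$
D_2=\frac{\ell_{++}(\ell_{+-}+b_0)-2\ell_{+-}b_0}{\ell_{+-}+b_0-2\ell_{++}},
$$

which fixes $k$, and Eq. (6) then fixes $b_1$. One Feshbach resonance and the trap frequency thus control both the exchange and the anisotropy of this XXZ chain.

## VI. Summary

A uniform spin-flipping field spreads one resonance over many matrix elements without raising its rank. The SOC (2), under condition (10), makes all three channels of a degenerate two-component Bose gas resonate together. For general spin, Theorem 2 determines the attainable widths up to the boundary of the allowed set.

The two-body results are exact for zero-range interactions. Theorem 1 allows background scattering, while Theorem 2 and Appendix C neglect it. Theorem 2(ii) is an existence result: its auxiliary levels have small gaps, which restrict it to very low collision energies. The two-component scheme involves no such small scale.

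## Appendix A: Derivation of Eq. (5)

The transverse center of mass separates. Remove the factors $R(z_1)\otimes R(z_2)$ and $e^{i(k_a-k_b)z/2}$ from the wave function, where now $z=z_1-z_2$. Measured from threshold, the free Hamiltonian in channel $(a,b)$ is

$$
H_{\rm rel}+\Lambda_{ab},\qquad H_{\rm rel}=\tfrac14(-\nabla^2+\rho^2)-\tfrac12 .
$$

The axially symmetric transverse modes are $\pi^{-1/2}\mathrm L_\nu(\rho^2)e^{-\rho^2/2}$, with energy $\nu$ and Laguerre polynomials $\mathrm L_\nu$. For $\lambda>0$, the decaying solution of $(H_{\rm rel}+\lambda)\mathcal G_\lambda=\pi\delta(\mathbf r)$ is

$$
\mathcal G_\lambda=e^{-\rho^2/2}\sum_{\nu\ge0}\mathrm L_\nu(\rho^2)\frac{e^{-2|z|\sqrt{\nu+\lambda}}}{\sqrt{\nu+\lambda}} .
$$

Its known short-distance expansion is $1/r+\zeta(\frac12,\lambda)+o(1)$ [4].

For $\lambda=0$, replace the $\nu=0$ term of the sum by the zero-energy 1D Green function $-2|z|$. On the axis, the remaining terms sum to $\mathcal G_1$. The constant term is independent of direction because the trap is smooth. Thus for every $\lambda\ge0$,

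$$
\mathcal G_\lambda=1/r+\zeta(\tfrac12)+D(\lambda)+o(1).
$$

For a symmetric incoming spin state $\psi$, the threshold solution in channel $(a,b)$ is

$$
e^{-\rho^2/2}e^{i(k_a+k_b)Z}\psi_{ab}+\mathcal G_{\Lambda_{ab}}(\mathbf r)\,(\mathcal R^\dagger F)_{ab}.
$$

The removed factors multiply to $\mathcal R+O(z)$. Their term linear in $z$ is odd under spin exchange. Acting on the $1/r$ singularity, it contributes only a bounded antisymmetric part. Equation (3) therefore becomes $\mathcal MF=-V\psi$.

At large $|z|$, the surviving amplitude is

$$
\psi-2|z|V^\dagger F=\big(1+2|z|\,V^\dagger\mathcal M^{-1}V\big)\psi .
$$

The even zero-energy solution of $-\frac14\partial_z^2+u\delta(z)$ is $(1+2|z|u)\psi$, which proves Eq. (5). Keeping the $\nu=0$ terms of all spin channels in the 1D model gives $u_{\rm rf}$ instead.

## Appendix B: Proof of Theorem 2

When only $|\!\uparrow\uparrow\rangle$ interacts, $F$ is proportional to this state and Eq. (3) constrains only that component of the regular part. With $\chi=R^\dagger|\!\uparrow\rangle$, Eq. (5) reduces to $u=V^\dagger(b_1+\Gamma)^{-1}V$ on scalar functions, where

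$$
\Gamma=\sum_{ab}\bar\chi_a\bar\chi_b\,D(\Lambda_{ab})\,\chi_a\chi_b,\qquad
V\psi=\sum_{a,b\le d}\bar\chi_a\bar\chi_b\,e^{i(k_a+k_b)Z}\psi_{ab}.
$$

In each Bloch sector $P$ is discrete. Since $D(\lambda)=-2\sqrt\lambda+O(1)$ at large $\lambda$, the operator $D(\Lambda_{ab})+|P|/2$ is bounded. For $\theta=\chi_a\chi_b$, write

$$
\bar\theta D\theta=-\tfrac12|\theta|^2|P|-\tfrac12\bar\theta\,[|P|,\theta]+\bar\theta\big(D+\tfrac12|P|\big)\theta . \tag{B1}
$$

The commutator has norm at most $\sum_q|q||\hat\theta_q|$, in terms of Fourier coefficients. Also $\sum_{ab}|\chi_a\chi_b|^2=1$. Hence $\Gamma$ is $-|P|/2$ plus a bounded self-adjoint operator. It is bounded above, has compact resolvent, and preserves smooth functions.

**Part (i).** Expand in eigenstates of $\Gamma$, as is done for scalar CIRs in Ref. [13]. A residue has the form $V^\dagger\Pi V$ with $\Pi$ a spectral projector, so $0\le W\le V^\dagger V$. The last matrix is the spatial average of $|\xi\xi\rangle\langle\xi\xi|$, with $\xi_a=\chi_ae^{-ik_aZ}$ for $a\le d$. Since $\|\xi\|\le1$, it is bounded above by an element of $\mathcal C$.

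**Part (ii).** We find a positive finite-rank correction to $\Gamma$ that yields Eq. (11), and then generate it with gapped levels.

*Step 1: the spinor levels.* Give these levels $k_a=0$. Write $G$ as a finite convex combination of product projectors. Choose a smooth $2\pi$-periodic unit vector $\xi(z)$ that spends almost the corresponding fraction of a period at each of their spinors. With $\chi=\xi$, the resulting operators $\Gamma_0$ and $V_0$ satisfy $G_0=V_0^\dagger V_0>W$. Only the sector $P\in\mathbb Z$ is needed.

*Step 2: a stable formula for $u^{-1}$.* Suppose that $V$ is injective and that $\mathcal M=b_1+\Gamma$ is negative definite on $\ker V^\dagger$. Then

$$
\begin{pmatrix}\mathcal M&V\\V^\dagger&0\end{pmatrix}
$$

is injective. Being self-adjoint with compact resolvent, it has a bounded inverse. The equations

$$
\mathcal M\Phi=V\ell,\qquad V^\dagger\Phi=\mathbb 1 \tag{B2}
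$$

therefore have a unique solution $(\Phi,\ell)$. It is analytic in $b_1$ and continuous under small bounded changes of $\mathcal M$ and $V$. Equation (B2) implies $u^{-1}=\ell=\Phi^\dagger\mathcal M\Phi$. Differentiating, and using $V^\dagger\partial_{b_1}\Phi=0$, gives $\partial_{b_1}u^{-1}=\Phi^\dagger\Phi$.

*Step 3: the correction.* Let the Hermitian pair $(L',X)$ range over a closed ball centered at $(L,W^{-1})$, small enough that $X>G_0^{-1}$. All estimates below are uniform on this ball. Fix an isometry $U$ from $\mathbb C^n$ into the smooth functions orthogonal to the range of $V_0$, and put

$$
\Phi=V_0G_0^{-1}+U(X-G_0^{-1})^{1/2}.
$$

Then $V_0^\dagger\Phi=\mathbb 1$ and $\Phi^\dagger\Phi=X$. For $\beta>0$ define

$$
Y=V_0L'-(\Gamma_0-\beta)\Phi,\qquad K=Y(\Phi^\dagger Y)^{-1}Y^\dagger .
$$

The matrix $\Phi^\dagger Y=L'-\Phi^\dagger\Gamma_0\Phi+\beta X$ is Hermitian, and positive definite for large $\beta$. Thus $K=\sum_{j=1}^n|y_j\rangle\langle y_j|$, where the smooth functions $y_j$ are the columns of $Y(\Phi^\dagger Y)^{-1/2}$. Since $K\Phi=Y$,

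$$
(\Gamma_0-\beta+K)\Phi=V_0L'.
$$

To check the hypothesis of Step 2, note that $K=\beta\Pi_\Phi+O(1)$, where $\Pi_\Phi$ projects on the range of $\Phi$. If $V_0^\dagger\varphi=0$, then $\Pi_\Phi\varphi=-\Phi V_0^\dagger(1-\Pi_\Phi)\varphi$. Hence $\|(1-\Pi_\Phi)\varphi\|^2\ge c\|\varphi\|^2$ for some $c>0$, and

$$
\langle\varphi|\Gamma_0-\beta+K|\varphi\rangle\le\big(-c\beta+O(1)\big)\|\varphi\|^2 .
$$

Fix $\beta$ large and set $b_*=-\beta$. The operator $\Gamma_0+K$ then gives $(u^{-1},\partial_{b_1}u^{-1})=(L',X)$ at $b_*$.

*Step 4: the gapped levels.* Add $n$ levels with $k_j=1/3$ and $\chi_j=\epsilon\bar y_j$, and one level with $k_\circ=-1/3$ and $\chi_\circ=\epsilon$. Give them all the gap $\Delta>0$ determined by

$$
2\epsilon^4D(2\Delta)=1 .
$$

To normalize $\chi$, multiply $\xi$ by $[1-\epsilon^2(1+\sum_j|y_j|^2)]^{1/2}$. A smooth periodic $R$ with $R^\dagger|\!\uparrow\rangle=\chi$ exists, because the unitary group fibers over the unit sphere with connected fiber.

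The $P=0$ terms of the channels $(j,\circ)$ and $(\circ,j)$ sum to exactly $K$. Every other term involving a new level has $\Lambda\ge1/144$ and carries at least a factor $\epsilon^2$. Equation (B1) therefore gives, in operator norm,

$$
\Gamma=\Gamma_0+K+O(\epsilon^2),\qquad V=V_0+O(\epsilon^2).
$$

*Step 5: removing the error.* Let $\mathcal F_\epsilon$ send $\tau=(L',X)$ to the actual value of $(u^{-1},\partial_{b_1}u^{-1})$ at $b_*$. By Step 2, it is continuous and tends uniformly to the identity as $\epsilon\to0$. For small $\epsilon$, the map

$$
\tau\mapsto(L,W^{-1})+\tau-\mathcal F_\epsilon(\tau)
$$

sends the ball into itself. Brouwer's theorem gives a fixed point, at which Eq. (11) holds exactly. ∎

## Appendix C: Realization with Raman couplings

We use the dark-state construction of SOC [14]. Take levels $\uparrow,r,l$, with only $|\!\uparrow\uparrow\rangle$ interacting, and

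$$
h(p)=\tfrac18p^2-\tfrac14QpJ+\Omega_R|c\rangle\langle c|,
$$

$$
J=|r\rangle\langle r|-|l\rangle\langle l|,\qquad |c\rangle=(|\!\uparrow\rangle+|r\rangle+|l\rangle)/\sqrt3 .
$$

Conjugation by $e^{-iQJz}$ turns this into ordinary kinetic energy, constant detunings and three local Raman couplings.

The two states orthogonal to $|c\rangle$ are $(2|\!\uparrow\rangle-|r\rangle-|l\rangle)/\sqrt6$ and $(|l\rangle-|r\rangle)/\sqrt2$. On them, $J$ projects to $\sigma_x/\sqrt3$. As $\Omega_R\to\infty$ we recover Eq. (2), up to a constant, with $k=Q/\sqrt3$.

**Proposition 2.** *For all sufficiently large $\Omega_R$ there is a $Q$ for which the lowest band has two degenerate minima and their three couplings have a common pole in $b_1$. As $\Omega_R\to\infty$, $Q\to\sqrt3$ and $W\to\mathrm{diag}(1,2,1)/9$.*

*Proof.* Let $k\in[\frac12,2]$. By analytic perturbation theory in $1/\Omega_R$, the lowest band and its projector converge near $p=\pm k$ with all derivatives. The band also converges uniformly on bounded sets, and $h\ge p^2/8-Q|p|/4$ controls large $p$. It therefore has exactly two global minima, both quadratic. The symmetry $p\to-p$, $r\leftrightarrow l$ places them at $\pm p_0$, with equal energy $\varepsilon_0$, equal mass and equal $\uparrow$ weight $w\to1/3$.

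Put $H_P(q)=h(P/2+q)\otimes1+1\otimes h(P/2-q)-2\varepsilon_0$. The contact $T$ matrix is $[b_1+\gamma_P(E)]^{-1}$, with

$$
\gamma_P(E)=\sum_{\nu\ge0}\int\frac{dq}{2\pi}\Big[\langle\uparrow\uparrow|\frac1{\nu+H_P(q)-E}|\!\uparrow\uparrow\rangle-\frac1{\nu+1+q^2/4}\Big].
$$

As $E\to0^-$, we have $\gamma_P(E)=w_PG_{\rm 1D}(E)+\gamma_P^{\rm reg}+o(1)$. Here $G_{\rm 1D}$ is the free 1D Green function at the origin with the band mass, $w_0=2w^2$, and $w_{\pm2p_0}=w^2$. The couplings are thus $w_P/(b_1+\gamma_P^{\rm reg})$. By symmetry, their poles coincide when $\gamma^{\rm reg}_{2p_0}-\gamma^{\rm reg}_0=0$.

Uniformly in $\Omega_R$, the difference $H_{2p_0}-H_0$ is bounded and $H_P\ge\max(0,q^2/8-C)$. For $\nu\ge1$ or large $|q|$, the resolvent identity bounds the difference of the integrands by $C'(1+\nu+q^2)^{-2}$. This bound is summable and integrable, so dominated convergence applies.

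For $\nu=0$ and bounded $q$, the integrands converge uniformly away from the zeros of $H_P$. Near each zero, choose a coordinate $y$ in which the lowest eigenvalue is $y^2$. With a smooth cutoff, its contribution is $\int\varrho(y)\,dy/(y^2-E)$. The finite part is

$$
\int\frac{\varrho(y)+\varrho(-y)-2\varrho(0)}{2y^2}\,dy,
$$

which converges because $\varrho$ converges with two derivatives.

Hence $\gamma^{\rm reg}_{2p_0}-\gamma^{\rm reg}_0$ is continuous in $k$ and tends to its value in the dark subspace. The weight of $|\!\uparrow\uparrow\rangle$ in that subspace is $4/9$, so by Eq. (12) the limit is $D(k^2)/9$. This changes sign at $k=1$, and the intermediate value theorem completes the proof. ∎

## References

[1] F. Deuretzbacher et al., Phys. Rev. Lett. **100**, 160405 (2008).

[2] F. Deuretzbacher et al., Phys. Rev. A **90**, 013611 (2014); A. G. Volosniev et al., Nat. Commun. **5**, 5300 (2014).

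[3] P. Massignan, J. Levinsen and M. M. Parish, Phys. Rev. Lett. **115**, 247202 (2015).

[4] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998); T. Bergeman, M. G. Moore and M. Olshanii, Phys. Rev. Lett. **91**, 163201 (2003).

[5] X. Cui, Phys. Rev. A **90**, 022705 (2014), arXiv:1401.5131.

[6] Y. Liu, S. Chen and Y. Zhang, arXiv:1704.01245.

[7] A. Tononi and P. Massignan, arXiv:2512.01837.

[8] R. Zhang and W. Zhang, Phys. Rev. A **88**, 053605 (2013); Y.-C. Zhang, S.-W. Song and W.-M. Liu, Sci. Rep. **4**, 4992 (2014); S.-J. Wang, Q. Guan and D. Blume, Phys. Rev. A **98**, 022708 (2018).

[9] P. Zhang, P. Naidon and M. Ueda, Phys. Rev. Lett. **103**, 133202 (2009).

[10] Q. Gu and L. Yin, Phys. Rev. A **98**, 013617 (2018).

[11] Q. Gu, Y. Xiong and L. Yin, arXiv:1905.03979.

[12] For contact conditions with SOC, see X. Cui, Phys. Rev. A **85**, 022705 (2012); P. Zhang, L. Zhang and Y. Deng, Phys. Rev. A **86**, 053608 (2012).

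[13] V. Peano, M. Thorwart, C. Mora and R. Egger, New J. Phys. **7**, 192 (2005).

[14] J. Ruseckas, G. Juzeliūnas, P. Öhberg and M. Fleischhauer, Phys. Rev. Lett. **95**, 010404 (2005); D. L. Campbell, G. Juzeliūnas and I. B. Spielman, Phys. Rev. A **84**, 025602 (2011).
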